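\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Sparse autocatalytic networks have memoryless lifetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the evolving network of Jain and Krishna, in which the least populated of $s$ species is repeatedly replaced by a new species whose catalytic links are present independently with probability $p$. An autocatalytic set appears, spreads over the network, and later collapses. Jain and Krishna asked how the lifetime of the organized network depends on $p$ and $s$. We answer this question for all $p\le s^{-1-\eps}$, where $\eps>0$ is any constant: the lifetime is asymptotically exponentially distributed with mean $(\log s)/(2p)$. In the same range we confirm their predictions for the two earlier phases of the process. We also show that dense networks last much longer. If $p^{3/2}s\ge 40\log s$, then the lifetime is at least $\exp(p^{3/2}s/40)$ with probability tending to one.
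\end{abstract}

\maketitle

\section{Introduction}

Chemical, ecological and economic networks can build up a cooperative structure slowly and then lose it at once. A simple mechanism that produces both effects was proposed by Jain and Krishna~\cite{JK98,JK01}. In their model, $s$ species form the vertices of a directed graph, and a link from $u$ to $v$ means that $u$ catalyses the production of $v$. The graph determines the equilibrium populations. In each step, a species of least population is replaced by a new one, whose links to and from the others are present independently with probability $p$. The selection rule is that of Bak and Sneppen~\cite{BS}, but here the fitness of a vertex depends on the entire graph.

For small $p$, simulations show three phases. In the \emph{random phase} the graph has no directed cycle. Once a cycle appears, the vertices that can be reached from it form an autocatalytic set, which expands during the \emph{growth phase}. The \emph{organized phase} begins when this set covers the graph. It ends with a \emph{core-shift}, in which the core that sustains the populations is lost. Jain and Krishna derived heuristically the durations $1/(p^2s)$ and $(\log s)/p$ for the first two phases. In~\cite{JK02a} they introduced the duration $\tau_s$ of the third, and left its quantitative dependence on $p$ and $s$ as an open question. The mechanisms behind core-shifts were classified in~\cite{JK02b}, and Mehrotra, Soni and Jain~\cite{MSJ} found numerically that the lifetime rises sharply with the number of species. We know of no earlier rigorous estimate of $\tau_s$.

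In this paper, we determine the limiting distribution of $\tau_s$ for sparse networks. We prove that if $p\le s^{-1-\eps}$ for some fixed $\eps>0$, then for every $y\ge0$,
\[
\Prob\left(\tau_s>y\,\frac{\log s}{p}\right)\longrightarrow e^{-2y}\qquad\text{as }s\to\infty
\]
(Theorem~\ref{thm:main}). Along the way, we prove the two predictions for the earlier phases.

The formula has a short explanation. The organized graph resembles a random recursive forest growing from a cycle of length two. Deleting a random vertex cuts off $\log s$ vertices on average, and each of these takes about $1/(ps)$ steps to replace. The cycle is hit after about $s/2$ such deletions.

The difficulty is that the graph is not a forest. Of order $ps^2\log s$ additional links arrive during its lifetime. A vertex that is fed along two paths has a larger population, so neither it nor any of its descendants can be selected. These families grow unchecked until one of the two paths is cut, and we must show that they do not change the time scale. To this end, we divide the graph into blocks that are exactly random recursive trees. In such a tree, the vertex of rank $r$ by age has expected depth about $\log r$, and is a child of the root with probability about $1/r$. Consequently, two paths of small expected length would have a noticeable chance of having bounded length. A first moment calculation that ignores the dynamics rules this out.

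For comparison, we also consider dense networks. If $p^{3/2}s\ge40\log s$, then $\tau_s\ge\exp(p^{3/2}s/40)$ with probability tending to one (Theorem~\ref{thm:dense}). In particular, for fixed $p$ the lifetime is at least exponential in $s$. It was observed in~\cite{JK02a}, for $s=100$, that $\tau_s$ increases with $p$. Our results show that for large $s$ the dependence is not monotone, since throughout the sparse range the lifetime is inversely proportional to $p$.

We do not determine $\tau_s$ between the two ranges, and in particular the case of constant $ps$ remains open. Heuristically, new cycles begin to interfere when $ps$ is of order $\log^{-2}s$, so we do not expect the formula above to extend beyond that point.

\section{Definitions}

The model has two parameters, the number of vertices $s$ and the link probability $p\in(0,1)$. It produces a sequence $G_0,G_1,\dots$ of directed graphs without loops. Paths and cycles are always directed, and a cycle may have length two. We write $D(s,p)$ for the random graph on $s$ vertices in which each ordered pair is a link, independently, with probability $p$.

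Given a graph, let $C$ be the matrix with $C_{vu}=1$ if $u\to v$ is a link, and $C_{vu}=0$ otherwise. Relative populations follow the equation $\dot\xi=C\xi-\|C\xi\|_1\xi$ from a positive probability vector $\xi$. The \emph{population vector} is the limit
\[
X=\lim_{z\to\infty}\frac{e^{zC}\xi}{\|e^{zC}\xi\|_1}.
\]
Our results hold however the starting vectors $\xi$ are chosen from the past of the process. The initial graph $G_0$ is $D(s,p)$, and each step consists of the following two moves.
\begin{itemize}
\item Delete a vertex chosen uniformly from those at which $X$ is smallest.
\item Insert a new vertex. Each possible link to or from it is present independently with probability $p$.
\end{itemize}

Suppose that $\Gamma$ is a cycle. A \emph{route} is a path, possibly of length zero, that starts in $\Gamma$ and has no other vertex in $\Gamma$. Let $x(w)$ be the number of routes that end at $w$. We need the following elementary facts (cf.~\cite{JK01,JK02a}).

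\begin{lemma}\label{lem:pop}
\leavevmode
\begin{enumerate}
\item If the graph has a link but no cycle, then the support of $X$ is the set of last vertices of longest paths.
\item If one strong component $S$ has larger spectral radius than all others, then the support of $X$ is the set of vertices reachable from $S$.
\item If $\Gamma$ is the only cycle, then $X_w$ is proportional to $x(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $X$ is proportional to $C^k\xi$, where $C^k$ is the last nonzero power of $C$. In (ii), the Perron--Frobenius theorem shows that the spectral radius $\lambda$ of $S$ is a simple eigenvalue of $C$ with nonnegative left and right eigenvectors. All other eigenvalues have smaller real part, so $CX=\lambda X$. The vertices not reachable from $S$ span a graph of spectral radius less than $\lambda$, so $X$ vanishes there. For the same reason $X$ cannot vanish on $S$, and positivity is passed along links. In (iii), $\lambda=1$ and $Cx=x$.
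\end{proof}

In case (ii), the component $S$ is called the \emph{core}. A graph without cycles has no core. A \emph{core-shift} is a step in which the old graph has a core, and none of its links belongs to the core of the new graph. (The definition in~\cite{JK02a} also covers ties between components, which we will not meet.) Let $\tau_a$ be the number of steps until the graph first has a cycle, $\tau_g$ the number of further steps until $X$ is first positive at every vertex, and $\tau_s$ the number of further steps until a core-shift.

It is useful to choose all links in advance. The \emph{history graph} $\cH$ contains the initial vertices and all vertices to be inserted within a given number of steps. Every ordered pair that involves an inserted vertex is a link independently with probability $p$, even if the two vertices are never present together. Each $G_n$ is then an induced subgraph of $\cH$.

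Throughout, $p=p(s)$, all asymptotics are for $s\to\infty$, and
\[
L=\log s,\qquad m=ps.
\]
An event holds \emph{aas} if its probability tends to one. By the \emph{maximal inequality} we mean the bound $\Prob(\sup_j Z_j\ge z)\le\E Z_0/z$ for a nonnegative supermartingale. In Sections~\ref{sec:random} and~\ref{sec:growth} we assume that $p\le s^{-1-\eps}$ for a fixed $\eps\in(0,1]$. Thus $m$ times any fixed power of $L$ tends to zero.

\section{The random phase}\label{sec:random}

A new vertex lies on a cycle of length two with probability about $p^2s$. Longer cycles are less likely by a factor of order $m$, unless selection has made the graph denser than $D(s,p)$. We show that this does not happen.

\begin{theorem}\label{thm:random}
The variable $p^2s\,\tau_a$ converges in distribution to an exponential variable with mean $1$. Aas the first cycle $\Gamma$ has length two, and for the next $\lceil sL^2\rceil$ steps it is the only cycle and is adjacent to no other vertex. After these steps the graph is, up to isomorphism, within total variation distance $o(1)$ of the disjoint union of $\Gamma$ and $D(s-2,p)$.
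\end{theorem}

\begin{proof}
The expected number of cycles in $G_0$ is at most $\sum_{k\ge2}m^k=o(1)$. Label the vertices $1,\dots,s$, and let a new vertex inherit the label of the deleted one. Until the first cycle appears, we run the process by \emph{trials}. A trial picks a uniform label, and replaces that vertex if its population is zero or if the graph has no links. Otherwise the trial is idle. By Lemma~\ref{lem:pop}(i), the trials that are not idle reproduce the process up to isomorphism. Note that a vertex with an outgoing link is replaced whenever it is picked.

For a set $F$ of $k$ links, let $q_j(F)$ be the probability that after $j$ trials no cycle has appeared and $F$ is present. For nonempty $F$,
\[
q_{j+1}(F)\le\Big(1-\frac1s\Big)q_j(F)+\frac1s\sum_{v\in V(F)}p^{\deg_F(v)}q_j(F-v).
\]
By induction, $q_j(F)\le c_kp^k$ for all $j$, where $c_k=2^kk!$. If $F$ contains a cycle, then the second term alone bounds the probability that $F$ appears in trial $j+1$, so this probability is at most $c_kp^k/s$.

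Fix $K$ and consider $\lceil K/(p^2s)\rceil$ trials. Since $m\le p^{\eps/(1+\eps)}$, there is a constant $h$ with $m^h=o(p^2)$. We sum the above bounds over all trials and all labelled copies of $F$. The expected number of oriented trees with $h$ links seen before the first cycle is $O(m^h/p^2)$. The probability that the first cycle has length $k$, for $3\le k\le h+1$, is $O(m^{k-2})$. The probability that a cycle of length two appears together with a link to or from a third vertex is $O(m)$. So aas, if a cycle appears, then it is an isolated cycle of length two, and all other weak components have at most $h$ vertices.

A vertex of positive population in an idle trial has an incoming link. Hence the expected proportion of idle trials is $O(m)$. In every step, whatever the past, the new vertex lies on a cycle of length two with probability $1-(1-p^2)^{s-1}=(1+o(1))p^2s$. As $K$ is arbitrary, the law of $\tau_a$ follows.

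Now perform $\lceil sL^2\rceil$ steps in which a uniform vertex outside $\Gamma$ is deleted. Consider the union of the current graph and all the new vertices, with their links in $\cH$. Aas no new vertex is adjacent to $\Gamma$. Any further cycle splits into $k\ge2$ segments, joined by new links, each of which is a new vertex or a path in an old component. There are $O(sL^2)$ possible segments, so the expected number of such cycles is at most $\sum_{k\ge2}O(mL^2)^k=o(1)$. By Lemma~\ref{lem:pop}(iii), these steps therefore agree aas with the true process. Finally, aas every old vertex outside $\Gamma$ is deleted, and this event is independent of the new links. The last assertion follows.
\end{proof}

\section{Growth and collapse}\label{sec:growth}

We measure time in two ways. The first clock is $pn$, where $n$ is the number of steps. On this clock, every populated vertex acquires children at rate $1$. The second clock $t$ runs only while all vertices are populated, and on it every eligible vertex is deleted at rate $1$. In a random recursive forest with $N$ vertices, a typical vertex has about $\log N$ ancestors. This suggests the differential equation
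\[
d\log N=p\,dn-\log N\,dt.
\]
Since $N$ starts at $2$ and is close to $s$ whenever the second clock runs, we expect that $pn\approx(1+t)L$. The two vertices of $\Gamma$ are hit at total rate $2$ on the second clock. This leads to the main result.

\begin{theorem}\label{thm:main}
Let $\eps>0$ and $p\le s^{-1-\eps}$. Then $p\tau_g/\log s$ converges in probability to $1$, and $p\tau_s/\log s$ converges in distribution to an exponential variable with mean $1/2$. Aas the first core-shift leaves a graph with no cycle.
\end{theorem}

Since $sL^2=o(1/p)$, Theorem~\ref{thm:random} allows us to start from the disjoint union of $\Gamma$ and $D(s-2,p)$. We count steps from this moment, and take this graph as the initial part of $\cH$.

We study an \emph{auxiliary process} in which $\Gamma$ is never deleted and other cycles are ignored. A vertex $w$ is \emph{living} if $x(w)\ge1$, and \emph{dead} otherwise. If there are dead vertices, then a step begins by deleting one of them, chosen uniformly. If there are none, it begins with a sequence of \emph{draws}. A draw picks a uniform vertex $v\notin\Gamma$. If $x(v)=1$, then $v$ is deleted, and otherwise we draw again. After the deletion, a new vertex is inserted as before. Let $n$ be the number of insertions so far, and let $t$ be the number of draws so far divided by $s-2$.

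\subsection{Blocks}

We expose a link only when its tail is living. Links into $\Gamma$, other than the two links of $\Gamma$, are never exposed. Between steps, every pair $(u,v)$ with $u$ living and $v\notin\Gamma$ will have been inspected. During a step, $x$ and the term ``living'' refer to the links exposed so far. The insertion of a vertex $z$ is carried out by two kinds of operation.
\begin{itemize}
\item \textbf{Attachment.} Inspect $(u,z)$ for all living $u$. If a link is found, then $z$ becomes \emph{pending}.
\item \textbf{Search.} Take the oldest pending vertex $u$. Inspect its uninspected pairs $(u,v)$, $v\notin\Gamma$, in order of age until a link is found. If there is none, then $u$ ceases to be pending. Otherwise $u$ stays pending, and all vertices that have just become living are made pending.
\end{itemize}
Searches continue until no vertex is pending. Ages of the initial vertices are fixed arbitrarily, with those of $\Gamma$ oldest.

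We maintain a partition of the vertices into \emph{blocks}. Each block is a tree of \emph{internal} links, directed away from its oldest member, the \emph{root}. The exception is the \emph{main block}, which is a forest with the two vertices of $\Gamma$ as roots. Exposed links that are not internal and do not belong to $\Gamma$ are \emph{external}. Initially, all blocks other than $\Gamma$ are singletons. They change as follows.
\begin{itemize}
\item If an attachment finds exactly one link $u\to z$, then this link is internal and $z$ joins the block of $u$. Otherwise $z$ forms a new block, and any links found are external.
\item A link $u\to v$ found by a search is external. If $v$ is not a root, then its subtree is split off as a new block, and the link from its parent becomes external too.
\item When a vertex is deleted, the subtrees of its children become separate blocks.
\end{itemize}
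Thus external links enter only roots, and $x$ is constant on each block.

Let $\cF$ be the filtration, indexed by the operations (deletions, draws, attachments and searches), that records everything done so far \emph{except the tails of the current internal links}. It determines the blocks, the external links and the function $x$. Given $\cF$, uninspected pairs are links independently with probability at most $p$, independently of the internal links.

The next lemma is a form of the splitting property of random recursive trees, which goes back to Meir and Moon~\cite{MM}.

\begin{lemma}\label{lem:blocks}
Given $\cF$, the parents of the non-root vertices are independent, and each is uniform among the older members of its block.
\end{lemma}

\begin{proof}
We use induction. If an attachment finds exactly one link and its tail is in a given block, then the tail is uniform in that block. The vertex $v$ hit by a search, a draw or a deletion is chosen independently of the internal links. After that, we learn the vertex sets of the resulting parts, and possibly the parent of $v$. This information fixes the parents of the new roots, other than possibly a deleted one, and says that every other non-root vertex has its parent in its own part. Each of these conditions concerns a single parent, so the product form is preserved.
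\end{proof}

The \emph{rank} $r(v)$ is the position of $v$ in its block, from oldest to youngest. The descendants of the vertex of rank $i$ evolve along the ranks as a P\'olya urn started with $1$ and $i-1$ balls. So a vertex of rank $i$ outside $\Gamma$ is an ancestor of a given younger member with probability $1/i$, and of two given younger members with probability $2/(i(i+1))$. From now on, an \emph{ancestor} of $w$ is a vertex joined to $w$ by a path of exposed links, and $w$ counts as its own ancestor. The following facts hold conditionally on $\cF$, where ancestors are counted within a single block.
\begin{itemize}
\item[(B1)] The expected number of ancestors of $v$ is at most $L+3$. The expected number outside $\Gamma$ is at least $\log r(v)-1$.
\item[(B2)] Two distinct vertices have at most $3$ common ancestors outside $\Gamma$ in expectation.
\item[(B3)] Call $v$ \emph{shallow} if it is a root or a child of a root. This has probability at least $1/r(v)$, independently for distinct vertices.
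\end{itemize}

\subsection{External links}

Let $e(w)$ be the number of external links whose head is an ancestor of $w$. This is determined by $\cF$. Every ancestor of $w$ is, within its own block, an ancestor of $w$ or of the tail of one of these links. By (B1),
\begin{equation}\label{eq:anc}
\E(\text{number of ancestors of }w\mid\cF)\le(e(w)+1)(L+3).
\end{equation}

\begin{lemma}\label{lem:J}
For every $K$ there is a constant $J$ such that aas $e(w)\le J$ for all $w$ throughout the first $\lceil KL/p\rceil$ steps.
\end{lemma}

\begin{proof}
Let $\delta=\eps/10$. We show that if $e\le b$ everywhere at the start of a step, for a constant $b\ge1$, then aas $e\le2b/\delta$ during the next $\lceil\delta L/p\rceil$ steps. Applying this a bounded number of times proves the lemma.

Put $\theta=s^{\delta/b}$ and $\varphi(w)=\theta^{e(w)}$. Let $\Phi$ be the sum of $\varphi$ over all vertices, where the vacant place between a deletion and an insertion has weight $1$. Let $\Psi$ be the sum over pending vertices. Initially $\Phi\le s^{1+\delta}$ and $\Psi=0$. Stop if $\Phi$ exceeds $s^{1+6\delta}$. Until then, $e\le2b/\delta$ and
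\begin{equation}\label{eq:small}
p\theta^2\Phi\le s^{-2\delta}.
\end{equation}

Deletions do not increase $\Phi$. In an attachment, a single link from $u$ gives $\varphi(z)=\varphi(u)$, and links from $u_1,\dots,u_k$ give $\varphi(z)\le\prod_i\theta\varphi(u_i)$. By~\eqref{eq:small}, the expected increase in $\Phi+\Psi$ is at most
\[
2\Big(p\Phi+\sum_{k\ge2}(p\theta\Phi)^k\Big)\le4p\Phi.
\]

Consider a search from $u$, and let $\Delta$ be the increase in $\Phi$. If the link $u\to v$ is found, then $e(w)$ increases by at least $1$ and at most $e(u)+2$ for each $w$ with ancestor $v$. It is unchanged for all other $w$. By~\eqref{eq:anc} and~\eqref{eq:small},
\[
\E(\Delta\mid\cF)\le p\theta^2\varphi(u)(2b/\delta+1)(L+3)\Phi=o(1)\varphi(u).
\]
A vertex that becomes pending has ancestor $v$. Since $\theta\ge2$, its new weight is at most twice the increase in its weight. Hence $\Psi$ increases by at most $2\Delta$ if a link is found. With probability at least $1-m$ no link is found, and then $\Psi$ decreases by $\varphi(u)$. So the expected change in $\Phi+\Psi$ is at most $-(1-m-o(1))\varphi(u)\le0$.

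It follows that $(\Phi+\Psi)(1+4p)^{-n}$ is a supermartingale. By the maximal inequality, we stop within $\lceil\delta L/p\rceil$ steps with probability $O(s^{-\delta})$.
\end{proof}

Fix a large constant $K$, and take $J\ge1$ from Lemma~\ref{lem:J} with $K+2$ in place of $K$. We \emph{stop} the auxiliary process as soon as one of the following occurs:
\begin{itemize}
\item $t\ge K$, or $\lceil(K+2)L/p\rceil$ steps have been completed;
\item $e(w)>J$ for some $w$;
\item the exposed links contain a cycle other than $\Gamma$.
\end{itemize}
This is a stopping time for $\cF$, because a root reaches every member of its block. The history graph now has $\nu$ vertices, where $\nu p=O(L)$.

Before the stop, a path of exposed links is determined by its ends and its set of external links. In particular, $x(w)\le2^J$. By~\eqref{eq:anc}, in a search the expected number of vertices $w$ for which $x(w)$ changes is at most
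\begin{equation}\label{eq:rho}
\rho=m(J+1)(L+3)=o(1).
\end{equation}
Each search therefore causes at most $m+\rho\le1/2$ further searches in expectation. If $\ell$ vertices are living just before an attachment, then
\begin{equation}\label{eq:searches}
\E(\text{number of searches in this step}\mid\cF)\le2p\ell\le2m.
\end{equation}

\begin{lemma}\label{lem:cycles}
Aas $\Gamma$ is the only cycle in the graph, including its unexposed links, until the stop. Aas the stop is caused by the first of the three conditions.
\end{lemma}

\begin{proof}
Condition on $\cF$ just before an insertion. By (B1), the expected number of paths of exposed links, including those of length zero, is at most $\Pi=2^J(L+3)s$. The incoming links of distinct vertices are conditionally independent. So the probability that a given path is present is the product of the probabilities of its links. Cutting paths at their unexposed links, we see that the expected number of all paths is at most $\sum_{k\ge0}p^k\Pi^{k+1}\le2\Pi$. The new vertex thus lies on a cycle with probability at most
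\begin{equation}\label{eq:cycle}
2p^2\Pi=O(pmL).
\end{equation}
Summing over $O(L/p)$ steps gives $O(mL^2)=o(1)$. Aas the initial graph has no cycle other than $\Gamma$, and Lemma~\ref{lem:J} completes the proof.
\end{proof}

\subsection{Vulnerable ancestors}

Call a vertex $v\notin\Gamma$ \emph{vulnerable} if $x(v)=1$. These are the vertices that are deleted when drawn. Let $\kappa(w)$ be the expected number of vulnerable ancestors of $w$, given $\cF$. The following lemma is the key step. It says that a vertex which cannot itself be selected still loses routes at the full rate.

\begin{lemma}\label{lem:kappa}
Fix $\eta\in(0,1/3)$. Aas the following holds at every draw before the stop. We have $\kappa(w)\ge(1-\eta)L$ for all $w$ with $x(w)\ge2$, and for all but $s^{1-\eta/2}$ of the vertices with $x(w)=1$.
\end{lemma}

\begin{proof}
We first consider two quantities that depend only on $\cH$. Let $V$ be the number of vertices of $\cH$ at the end of a route with at most $2J+1$ links. Let $U$ be the event that $\cH$ has two different routes with the same end, each with at most $2J$ links. The union of two such routes has $k\le4J$ vertices outside $\Gamma$, and at least $k+1$ links. Since $\nu p=O(L)$,
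\[
\E V=O(L^{2J+1}),\qquad\Prob(U)=O(pL^{4J})=o(1/s).
\]
Apply the maximal inequality to the martingales $\E(V\mid\cF)$ and $\Prob(U\mid\cF)$. Aas, at all times,
\begin{equation}\label{eq:doob}
\E(V\mid\cF)\le s^{\eta/4},\qquad\Prob(U\mid\cF)\le1/s.
\end{equation}
Consider a draw at which~\eqref{eq:doob} holds. All vertices are living at this time.

Suppose that $x(w)=1$. The route to $w$ passes through at most $J+1$ blocks. Mark its last vertex in each, and let $R(w)$ be the product of the ranks of the marked vertices. All ancestors of $w$ outside $\Gamma$ are vulnerable, so (B1) gives
\[
\kappa(w)\ge\log R(w)-J-1.
\]
By (B3), with conditional probability at least $1/R(w)$ all marked vertices are shallow. In that case the route has at most $2J+1$ links. Thus $\sum_w1/R(w)\le s^{\eta/4}$, where the sum is over the vertices with $x(w)=1$. At most $s^{1-\eta/2}$ of them can have $R(w)\le s^{1-3\eta/4}$, and the others satisfy the required bound.

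Now suppose that $x(w)\ge2$. Choose an ancestor $v$ of $w$ with $x(v)\ge2$, such that every other ancestor of $v$ has exactly one route. Then $v$ has at least two incoming links, so it is a root and these links are external. Two of them give two different routes to $v$. Mark the tails of the external links on these routes. There are at most $J$ marked vertices, with at most two in any block, and they are determined by $\cF$. Let $R$ be the product of their ranks. All their ancestors outside $\Gamma$ are vulnerable ancestors of $w$, so (B1) and (B2) give
\[
\kappa(w)\ge\log R-3J.
\]
If all marked vertices are shallow, then $U$ occurs. By (B3) and~\eqref{eq:doob}, we get $1/R\le1/s$, and hence $\kappa(w)\ge L-3J$.
\end{proof}

\subsection{Comparing the clocks}

We can now justify the solution of the differential equation. The upper bound on $pn$ uses only the main block, while the lower bound uses all living vertices.

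\begin{lemma}\label{lem:clocks}
Aas the process runs until $t\ge K$, and uniformly over all draws made before then,
\[
pn=(1+t)L+o(L).
\]
\end{lemma}

\begin{proof}
Let $N$ be the size of the main block, let $H_j$ be the $j$th harmonic number, and put $Y=H_{N-1}-1$. Then $Y=0$ initially, and $0\le Y\le L$ always.

We first compute the loss in $Y$ when the member of rank $i\ge3$ leaves the main block together with its subtree. Among the first $j$ members, $i\le j\le N$, suppose that $\beta_j$ are in this subtree and $\alpha_j=j-\beta_j$ are not. By the urn description, $M_j=H_{j-1}-H_{\alpha_j-1}$ and $\beta_j/(\alpha_j-1)$ are martingales in $j$. They start at $1/(i-1)$ and $1/(i-2)$, respectively. The conditional variance of $M_{j+1}-M_j$ is $\beta_j/(\alpha_jj^2)$. The loss is $M_N$, and therefore
\[
\E M_N=\frac1{i-1},\qquad\E M_N^2\le\frac1{(i-1)^2}+\frac1{(i-1)(i-2)}.
\]
All non-root members of the main block are vulnerable. Summing over $i$, the loss in a draw has mean $Y/(s-2)\le L/(s-2)$ and second moment at most $2/(s-2)$. The loss in a search has mean at most $pL$. By~\eqref{eq:searches}, all searches together cause an expected loss of $O(mL^2)=o(1)$.

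An attachment increases $Y$ by $1/N$ with probability $Np(1-p)^{\ell-1}$. The gain has mean at least $(1-m)p$ and second moment at most $p$. Up to the stop, the compensated gains from attachments and losses from draws thus form a martingale of variance $O(L)$. By Kolmogorov's inequality, aas at all times up to the stop,
\[
L\ge Y\ge(1-m)pn-tL-2L^{2/3}.
\]
This proves the upper bound on $pn$. With Lemma~\ref{lem:cycles}, it also shows that aas the stop is caused by $t\ge K$.

For the lower bound, fix $\eta\in(0,1/3)$ and let $A=\eta^{-2^J}$. Define $g(0)=0$ and $g(k)=\min(\eta^{-k},A)$ for $k\ge1$, and put
\[
W=\sum_wg(x(w)).
\]
We also stop before any draw at which the conclusion of Lemma~\ref{lem:kappa} fails. Aas this changes nothing.

Deleting a dead vertex does not change $W$. An attachment with a single link $u\to z$ gives $x(z)=x(u)$, and two or more links are found with probability at most $(p\ell)^2$. Using~\eqref{eq:rho}, \eqref{eq:searches} and $\ell\le W$, the expected increase in $W$ during an entire insertion is at most
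\[
pW+A(p\ell)^2+2p\ell A\rho\le(1+\gamma)pW,\qquad\text{where }\gamma=A(m+2\rho)=o(1).
\]

If a vulnerable ancestor of $w$ is drawn, then $x(w)$ decreases, so $g(x(w))$ loses at least a fraction $1-\eta$ of its value. At a draw we have $W\ge s$. By Lemma~\ref{lem:kappa}, the expected decrease in $W$ is at least
\[
\frac{1-\eta}{s-2}\sum_wg(x(w))\kappa(w)
\ge\frac{(1-\eta)^2L}{s-2}\Big(W-\frac{s^{1-\eta/2}}{\eta}\Big)
\ge\frac{(1-3\eta)L}{s-2}\,W.
\]
Hence
\[
W\exp\big(-(1+\gamma)pn+(1-3\eta)Lt\big),
\]
observed at the draws and at the ends of steps, is a supermartingale. It starts at $2/\eta$, so aas it never exceeds $L$. Using $W\ge s$ once more, at every draw we obtain
\[
(1+\gamma)pn\ge L+(1-3\eta)Lt-\log L.
\]
Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Gamma$ is the only cycle. By Lemma~\ref{lem:pop}(iii), the true process deletes a uniform dead vertex if there is one. Otherwise it deletes a uniform vertex with $x=1$, and the two vertices of $\Gamma$ are among these. This choice can be made by drawing from all $s$ vertices until one with $x=1$ is found.

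Let $Z$ be the number of draws outside $\Gamma$ before the first draw in $\Gamma$. It is geometric with parameter $2/s$, and is independent of the values of the draws outside $\Gamma$. So we may couple the true process with the auxiliary process and an independent $Z$. The two agree until a second cycle appears or the auxiliary process is about to make draw $Z+1$. In the latter case, the true process deletes a vertex of $\Gamma$.

The variable $Z/(s-2)$ converges in distribution to an exponential variable with mean $1/2$. Suppose that $Z/(s-2)<K$, and that the conclusions of Lemmas~\ref{lem:cycles} and~\ref{lem:clocks} hold. The core is then $\Gamma$ until a vertex of $\Gamma$ is deleted. By the calculation leading to~\eqref{eq:cycle}, aas the vertex inserted in that step creates no cycle. This step is therefore the first core-shift.

The organized phase begins with the first draw, at $t=0$. Lemma~\ref{lem:clocks} gives
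\[
p\tau_g=L+o(L),\qquad p(\tau_g+\tau_s)=\Big(1+\frac Z{s-2}\Big)L+o(L).
\]
The limiting probability that $Z/(s-2)\ge K$ is $e^{-2K}$, and $K$ is arbitrary. This finishes the proof.
\end{proof}

\section{Dense networks}

When $p$ is large, the core contains most of the graph. In this case we need no information about which vertices are deleted, since every possible choice leads to an induced subgraph of $\cH$.

\begin{theorem}\label{thm:dense}
If $p^{3/2}s\ge40\log s$, then aas $\tau_a=\tau_g=0$ and $\tau_s\ge\exp(p^{3/2}s/40)$.
\end{theorem}

\begin{proof}
Aas $G_0$ is strongly connected, because $\sum_{0<j<s}\binom sj(1-p)^{j(s-j)}=o(1)$. This gives $\tau_a=\tau_g=0$. Consider $\lfloor\exp(p^{3/2}s/40)\rfloor$ steps. Then $\cH$ is $D(\nu,p)$ with $\log\nu\le p^{3/2}s/40+1$. Let $k=\lceil\sqrt p\,s/10\rceil$. We claim that aas $\cH$ has the following properties.
\begin{enumerate}
\item There is a link from any set of $k$ vertices to any disjoint set of $k$ vertices.
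\item Any $k$ vertices span at most $4pk^2$ links.
\item There are at least $(ps/4)\lfloor s/2\rfloor$ links from any set of $\lfloor s/2\rfloor$ vertices to any disjoint set of $\lceil s/2\rceil$ vertices.
\end{enumerate}
By the union bound and the Chernoff bound~\cite[Theorem~2.1]{JLR}, the failure probabilities are at most $\nu^{2k}e^{-pk^2}$, $\nu^ke^{-2pk^2}$ and $\nu^se^{-p(s^2-1)/32}$, respectively. All three tend to zero.

Let $G$ be any induced subgraph of $\cH$ on $s$ vertices. It has a subgraph of minimum out-degree at least $ps/4$. Otherwise its vertices could be ordered so that each has fewer than $ps/4$ links to later vertices, contrary to (iii). Thus the spectral radius of $G$ is at least $ps/4$.

Now order the vertices so that the strong components are intervals and all links between components point forward. By (i), there is a link from the last $k$ vertices to the first $k$. Its ends lie in one component $S$, which contains all vertices between them. So $|S|\ge s-2k$, and every other component has at most $k$ vertices. The spectral radius of a graph is at most the square root of its number of links. By (ii), every component other than $S$ has spectral radius at most $2k\sqrt p<ps/4$. Hence $S$ is the core of $G$.

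The cores of two consecutive graphs therefore share at least $s-4k-1\ge2k$ vertices. By (i), they share a link, so none of the steps considered is a core-shift.
\end{proof}

\end{document}
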